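\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Continuity and oscillation of superprocess densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a superprocess with critical binary branching, and let $G$ be the Gaussian solution of the corresponding heat equation with additive white noise. For a general class of Feller motions on compact spaces we show that $X$ has a jointly continuous density if and only if $G$ is continuous, so that a majorizing measure condition is necessary and sufficient. When the motion is a real L\'evy process with transition densities $p_s$, not necessarily symmetric, the condition is
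\[
\int_0^{1/2}\Big(\int_0^r\|p_s\|_2^2\,ds\Big)^{1/2}\frac{dr}{r(\log 1/r)^{1/2}}<\infty .
\]
If the inner integral is finite and the outer one diverges, then at each fixed time the density has essential range $[0,\infty)$ on every open set that carries mass. We prove these results for all weak solutions of stochastic heat equations whose noise coefficient is continuous and has at most linear growth. The coefficient may vanish and need not be Lipschitz.
\end{abstract}

\section{Introduction}

A superprocess with critical binary branching is a continuous Markov process $X=\{X_t,t\ge0\}$, with values in the finite measures on a space $S$, that has Laplace functional
\begin{equation}
E e^{-X_t(f)}=e^{-X_0(V_tf)},\qquad V_tf=\hat P_tf-\frac12\int_0^t\hat P_s\big((V_{t-s}f)^2\big)\,ds .
\end{equation}
Here $\hat P_t$ is the semigroup of a Feller process on $S$, called the motion. We assume that the motion has jointly measurable transition densities $\hat p_t(x,y)$ with respect to a measure $m$. The problem considered in this paper is to find exactly when
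\[
X_t(dx)=u(t,x)\,m(dx)
\]
for a function $u$ that is jointly continuous.

The density evolves according to the dual kernel $p_t(x,y)=\hat p_t(y,x)$. We write $P_tf(x)=\int p_t(x,y)f(y)\,m(dy)$ and, for $z=(t,x)$,
\begin{equation}
H_z(s,y)=p_{t-s}(x,y)1_{\{0\le s<t\}} .
\end{equation}
We work in two settings.
\begin{itemize}
\item[(M)] $S$ is a compact metric space, $m$ is a finite measure with full support, $P_t$ is a strongly continuous Markov semigroup on $C(S)$, and $z\mapsto H_z$ is a continuous map from $[0,\infty)\times S$ to $L^2(ds\,dm)$.
\item[(L)] $S=\R$, $m$ is Lebesgue measure, and $p_t(x,y)=p_t(y-x)$, where $p_t$ is the density at time $t$ of a L\'evy process $\zeta$ with $Ee^{i\theta\zeta_t}=e^{-t\psi(\theta)}$ and
\begin{equation}\label{dalang}
\int_{\R}\frac{d\theta}{1+\Re\psi(\theta)}<\infty .
\end{equation}
\end{itemize}
Setting (M) includes the symmetric Feller motions on compact spaces that have a continuous $1$-potential density. In setting (L) the motion is $-\zeta$, and $z\mapsto H_z$ is continuous because translation is continuous in $L^2$.

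Let $W$ be a white noise on $[0,\infty)\times S$ with intensity $ds\,dm$. For a predictable field $g$ set
\begin{equation}
I(g)(z)=\int H_z(s,y)g(s,y)\,W(ds,dy),\qquad G=I(1).
\end{equation}
Then $G$ is a mean zero Gaussian process, with canonical pseudo-metric $d(z,z')=\|H_z-H_{z'}\|_2$. We denote the closed balls of $d$ by $B_d(z,\epsilon)$.

\begin{theorem}\label{th-general}
Assume {\rm(M)} and let $X_0=u_0m$, where $u_0$ is continuous and strictly positive. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Almost surely, $X$ has a density that is continuous on $[0,\infty)\times S$.
\item[\rm(ii)] For some $0\le t_0<t_1$, almost surely, $X$ has a density that is continuous on $[t_0,t_1]\times S$.
\item[\rm(iii)] $G$ has a continuous version.
\item[\rm(iv)] There is a probability measure $\mu$ on $[0,1]\times S$ such that
\begin{equation}\label{mm}
\lim_{\delta\to0}\ \sup_{z\in[0,1]\times S}\int_0^\delta\Big(\log\frac1{\mu(B_d(z,\epsilon))}\Big)^{1/2}d\epsilon=0 .
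\end{equation}
\end{itemize}
\end{theorem}

Konno and Shiga \cite{KoS} and Reimers \cite{Re} showed that super-Brownian motion on the line has a jointly continuous density; \cite{KoS} also covers stable motions of index greater than $1$. The usual proofs apply Kolmogorov's criterion and require power bounds on the increments of the kernel. We do not know of an earlier necessary and sufficient condition. For the local times of the motion itself such conditions are classical. They are due to Barlow and Hawkes \cite{BH,Ba} for L\'evy processes and to Marcus and Rosen \cite{MR} for symmetric Markov processes. Example \ref{ex-star} shows that (\ref{mm}) is in general a different condition.

In setting (L) we obtain an explicit test, and we describe the density when the test fails. Let
\begin{equation}\label{kv}
k(s)=\|p_s\|_2^2=\frac1{2\pi}\int_\R e^{-2s\Re\psi(\theta)}\,d\theta,\qquad v(r)=\int_0^rk(s)\,ds .
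\end{equation}
Condition (\ref{dalang}) says that $v$ is finite. The test is
\begin{equation}\label{test}
\int_0^{1/2}\frac{v(r)^{1/2}}{r(\log1/r)^{1/2}}\,dr<\infty .
\end{equation}
The essential range of a measurable function $f$ on an open set $U\subset\R$ is the set of $a\in\R$ such that $\{x\in U:|f(x)-a|<\epsilon\}$ has positive Lebesgue measure for every $\epsilon>0$. It is a closed set.

\begin{theorem}\label{th-levy}
Assume {\rm(L)} and let $X_0$ be any finite measure.
\begin{itemize}
\item[\rm(i)] If {\rm(\ref{test})} holds then, almost surely, $X$ has a density that is continuous on $(0,\infty)\times\R$.
\item[\rm(ii)] If {\rm(\ref{test})} fails then for each $t>0$, almost surely, $X_t$ has a density, and its essential range is $[0,\infty)$ on every open set $U$ with $X_t(U)>0$.
\end{itemize}
\end{theorem}

For stable branching, a dichotomy between continuity and local unboundedness was found by Mytnik and Perkins \cite{MP} and by Fleischmann, Mytnik and Wachtel \cite{FMW}. There the unboundedness is produced by the jumps of $X$. In Theorem \ref{th-levy} the process $X$ has no jumps.

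\medskip
Both theorems are consequences of results about stochastic heat equations, for which only the kernel $p_t$ is needed. Let $u_0$ be bounded and continuous, and let $\sigma:\R\to\R$ be a continuous function such that
\begin{equation}\label{growth}
|\sigma(a)|\le L(1+|a|),\qquad a\in\R,
\end{equation}
for some $L\ge1$. By a solution we mean a predictable field $u$, on some filtered probability space that carries an $(\FF_t)$-white noise $W$, such that $\sup_{t\le T,x}Eu^2(t,x)<\infty$ for all $T$ and, for each $(t,x)$,
\begin{equation}\label{spde}
u(t,x)=P_tu_0(x)+I(\sigma(u))(t,x)\qquad a.s.
\end{equation}
The filtration may be larger than that of $W$, and no uniqueness is assumed. The density of $X$ is a solution with $\sigma(a)=(a^+)^{1/2}$; see Lemma \ref{lem-KS}.

\begin{theorem}\label{th-spdeM}
Assume {\rm(M)} and let $u$ be a solution of {\rm(\ref{spde})}.
\begin{itemize}
\item[\rm(i)] If $G$ has a continuous version, so does $u$.
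\item[\rm(ii)] Suppose that $u$ has a continuous version on $[t_0,t_1]\times S$ for some $0\le t_0<t_1$, and that $P(\sigma(u(t_0,x))\ne0)>0$ for every $x\in S$. Then $G$ has a continuous version.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-spdeL}
Assume {\rm(L)} and let $u$ be a solution of {\rm(\ref{spde})}.
\begin{itemize}
\item[\rm(i)] If {\rm(\ref{test})} holds, $u$ has a continuous version on $[0,\infty)\times\R$.
\item[\rm(ii)] If {\rm(\ref{test})} fails, then for each $t>0$ the following holds almost surely. On every open set, the essential range of $u(t,\cdot)$ contains each connected component of $\{a:\sigma(a)\ne0\}$ that it meets.
\end{itemize}
\end{theorem}

In case (ii), $u(t,\cdot)$ can be continuous only if $\sigma(u(t,\cdot))\equiv0$. Therefore, when $\sigma(u_0)\not\equiv0$, (\ref{test}) is necessary and sufficient for $u$ to have a continuous version. Part (ii) also identifies the form that the discontinuity takes when $u$ is bounded. For the Wright--Fisher coefficient $\sigma(a)=((a(1-a))^+)^{1/2}$, an essential range that meets $(0,1)$ contains $[0,1]$. The null set in (ii) depends on $t$, and we make no claim about exceptional times.

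Foondun, Khoshnevisan and Nualart \cite{FKN} studied equations with additive noise in setting (L). They proved that $G(t,\cdot)$ is continuous if and only if the symmetrization of $\zeta$ has local times that are continuous in space, and they gave examples in which $G$ is unbounded on every open set. Taking $\sigma\equiv1$ in Theorem \ref{th-spdeL} shows that (\ref{test}) is equivalent to their condition. Thus Theorem \ref{th-levy} extends their correspondence to superprocesses. Optimal conditions for H\"older continuity, again with additive noise, are in \cite{KSS}. For Lipschitz $\sigma$, Foondun and Khoshnevisan \cite{FK} proved existence, uniqueness and $L^p$-continuity under (\ref{dalang}). For recent work on equations over metric measure spaces see \cite{FSY}.

\begin{example}
Let $\zeta$ be the symmetric pure jump process with L\'evy measure $y^{-2}(\log1/|y|)^\gamma1_{\{|y|<1/2\}}\,dy$, where $\gamma>1$. Then $\psi(\theta)\asymp|\theta|(\log|\theta|)^\gamma$ at infinity and $v(r)\asymp(\log1/r)^{1-\gamma}$ at zero. The density of $X$ is jointly continuous when $\gamma>2$. When $1<\gamma\le2$ it exists, but at a fixed time it is unbounded, and has essential infimum zero, on every interval that carries mass.
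\end{example}

\begin{example}\label{ex-star}
Let $S=\{1,2,\ldots\}\cup\{\infty\}$, with $m(\{n\})=e^{-n^2}$ and $m(\{\infty\})=1$. Let the motion be the symmetric chain with Dirichlet form
\begin{equation}\label{form}
\sum_{n\ge1}n\,(f(n)-f(\infty))^2 .
\end{equation}
This is Kolmogorov's chain with one instantaneous state; see \cite{MR}. It satisfies (M) and has jointly continuous local times. Nevertheless the superprocess with $X_0=m$ does not have a jointly continuous density. Hence the correspondence with local times does not extend from L\'evy processes to general symmetric motions.
\end{example}

When $\sigma$ is bounded, $I(\sigma(u))$ is subgaussian with respect to $d$, and chaining shows that (\ref{mm}) is sufficient. For a superprocess $\sigma$ is unbounded, it is not Lipschitz, and it vanishes at zero. Moreover, we cannot stop $u$ at a high level, since we do not know in advance that it is locally bounded.

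The proof of Theorem \ref{th-spdeM} uses a form of Hajek's convex comparison \cite{Ha}, and stops an auxiliary field in place of $u$. The proof of Theorem \ref{th-spdeL}(i) uses a resolvent variant of the factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ} to bound the local $L^q$ norms of $u$ uniformly in $q$. The use of exponentially weighted norms together with the Carlen--Kr\'ee inequality follows \cite{FK}. For Theorem \ref{th-spdeL}(ii) we shift the noise near a randomly chosen point. This device comes from Kahane's theory of multiplicative chaos \cite{Ka}; see also Shamov \cite{Sh}. We construct a shift that moves the solution at that point from $a$ to approximately $a+\eta\sigma(a)$, and that is nearly invisible after averaging over the point.

\medskip
Section \ref{sec-M} contains the proof of Theorem \ref{th-spdeM}. The two parts of Theorem \ref{th-spdeL} are proved in Sections \ref{sec-upper} and \ref{sec-lower}. In Section \ref{sec-super} we deduce Theorems \ref{th-general} and \ref{th-levy} and verify Example \ref{ex-star}. Some elementary estimates are collected in Section \ref{sec-app}.

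\section{Proof of Theorem \ref{th-spdeM}}\label{sec-M}

We begin with conventions that apply in both settings. Filtrations satisfy the usual conditions, and stochastic integrals are those of Walsh \cite{Wa}. If $g$ is predictable and $\sup_{t\le T,x}Eg^2(t,x)<\infty$, then $I(g)$ is adapted and continuous in $L^2(P)$ on $[0,T]\times S$. We always use a predictable version of it. In particular, solutions of (\ref{spde}) are continuous in $L^2(P)$. By the stochastic Fubini theorem, for $s\le t$,
\begin{equation}\label{fubini}
P_{t-s}\big[I(g)(s,\cdot)\big](x)=I(g1_{[0,s]})(t,x)\qquad a.s.
\end{equation}
Indicators of intervals, as in (\ref{fubini}), refer to the time variable.

For the rest of this section we assume (M) and fix $T>0$. Part (i) of the next lemma is a multivariate form of the comparison in \cite{Ha}. Part (ii) requires a lower bound on the integrand only up to a stopping time.

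\begin{lemma}\label{lem-comp}
Let $z_1,\ldots,z_n\in[0,T]\times S$, let $F$ be a seminorm on $\R^n$, and write $F(f)=F(f(z_1),\ldots,f(z_n))$. Let $h$ be bounded and deterministic, and let $g$ be bounded and predictable.
\begin{itemize}
\item[\rm(i)] If $|g|\le|h|$, then $EF(I(g))\le EF(I(h))$.
\item[\rm(ii)] If $\tau\le T$ is a stopping time and $|g(s,y)|\ge|h(s,y)|$ for $s<\tau$, then
\begin{equation}\label{comp2}
P(\tau=T)\,EF(I(h))\le EF\big(I(g1_{[0,\tau]})\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_s$ and $N_s$ be the continuous $\R^n$-valued martingales with coordinates $I(g1_{[0,s]})(z_i)$ and $I(h1_{[0,s]})(z_i)$. Their brackets have densities $A_s(g)$ and $A_s(h)$, where
\[
A_s(g)_{ij}=\int H_{z_i}(s,y)H_{z_j}(s,y)g^2(s,y)\,m(dy).
\]
The matrix $A_s(g)$ is increasing in $g^2$, in the positive semidefinite order.

Let $F_\epsilon$ be the convolution of $F$ with the centered normal density with covariance $\epsilon^2$ times the identity. It is smooth and convex, its derivatives are bounded, and $F_\epsilon\to F$ uniformly as $\epsilon\to0$. Set
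\[
\Phi(s,\xi)=EF_\epsilon(\xi+N_T-N_s).
\]
This is convex in $\xi$. It is a smooth function of $\xi$ and of the covariance $\int_s^TA_r(h)\,dr$ of the Gaussian vector $N_T-N_s$. By It\^o's formula,
\begin{equation}\label{ito}
\Phi(s,M_s)-\frac12\int_0^s\operatorname{tr}\big[(A_r(g)-A_r(h))\nabla^2\Phi(r,M_r)\big]\,dr
\end{equation}
is a martingale.

In case (i) the integrand in (\ref{ito}) is nonpositive, so that $EF_\epsilon(M_T)\le\Phi(0,0)=EF_\epsilon(N_T)$. Now let $\epsilon\to0$.

In case (ii) the integrand is nonnegative before $\tau$, so that $\Phi(0,0)\le E\Phi(\tau,M_\tau)$. Letting $\epsilon\to0$ gives the same inequality with $\Phi$ defined by $F$. For this $\Phi$,
\[
\Phi(s,\xi)\le F(\xi)+EF(N_T-N_s)\le F(\xi)+1_{\{s<T\}}EF(N_T).
\]
The last step is Jensen's inequality, since $N_s$ is centered and independent of $N_T-N_s$. Hence $EF(N_T)\le EF(M_\tau)+P(\tau<T)EF(N_T)$, which is (\ref{comp2}).
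\end{proof}

\begin{corollary}\label{cor-comp}
Consider all fields on $[0,T]\times S$.
\begin{itemize}
\item[\rm(i)] In Lemma {\rm\ref{lem-comp}(i)}, if $I(h)$ has a continuous version then so does $I(g)$. For these versions $E\sup\phi|I(g)|\le E\sup\phi|I(h)|$ for every continuous $\phi\ge0$.
\item[\rm(ii)] In Lemma {\rm\ref{lem-comp}(ii)}, if $P(\tau=T)>0$ and $I(g1_{[0,\tau]})$ has a continuous version that is bounded by a constant, then $I(h)$ has a continuous version.
\end{itemize}
\end{corollary}

\begin{proof}
Fix a countable dense set $D\subset[0,T]\times S$. Let $\osc_\delta f$ be the supremum of $|f(z)-f(z')|$ over $z,z'\in D$ at distance at most $\delta$ in the product metric. Both $\osc_\delta f$ and $\sup_D\phi|f|$ are increasing limits of seminorms that involve finitely many points, so Lemma \ref{lem-comp} applies to them.

A field $f$ that is continuous in $L^2(P)$ and satisfies $E\osc_\delta f\to0$ as $\delta\to0$ has a continuous version. Conversely, $E\osc_\delta f\to0$ when $f$ is continuous and $E\sup|f|<\infty$. The supremum of a continuous Gaussian process on a compact set is integrable. Both statements follow.
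\end{proof}

\begin{proof}[Proof of Theorem \ref{th-spdeM}(i)]
Take $G$ to be continuous, and set $G(t,\cdot)=0$ for $t\le0$. For $\lambda>0$ let $G_\lambda(t,x)=e^{-\lambda t}I(e^{\lambda\cdot})(t,x)$, where $e^{\lambda\cdot}$ is the function $(s,y)\mapsto e^{\lambda s}$. By (\ref{fubini}), a continuous version of $G_\lambda$ is
\[
G_\lambda(t,\cdot)=\int_0^\infty\lambda e^{-\lambda r}\big(G(t,\cdot)-P_rG(t-r,\cdot)\big)\,dr .
\]
The set $\{G(t,\cdot):t\le T\}$ is compact in $C(S)$, and $P_r$ is strongly continuous. Therefore $G_\lambda\to0$ uniformly on $[0,T]\times S$ as $\lambda\to\infty$. Also $\sup|G_\lambda|\le2\sup|G|$. Given $\epsilon>0$, we can thus fix $\lambda$ such that $E\sup|G_\lambda|\le\epsilon/(8L)$.

Let $K=1\vee4\|u_0\|_\infty$ and set
\[
g(s,y)=\sigma(u(s,y))1_{\{|u(s,y)|\le Ke^{\lambda s}\}},\qquad U(t,x)=P_tu_0(x)+I(g)(t,x).
\]
By (\ref{growth}), $|g(s,y)|\le2LKe^{\lambda s}$. By Corollary \ref{cor-comp}(i) we can take $U$ to be continuous, and
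\[
E\sup_{t\le T,x}e^{-\lambda t}|I(g)(t,x)|\le2LK\,E\sup|G_\lambda|\le K\epsilon/4 .
\]
Let $\tau$ be the first $t\le T$ at which $\sup_x|U(t,x)|\ge Ke^{\lambda t}/2$, with $\tau=\infty$ if there is none. Since $|P_tu_0|\le K/4$, Markov's inequality gives $P(\tau\le T)\le\epsilon$.

We show that $Z=u-U$ vanishes up to time $\tau$. Suppose that $s\le\tau\wedge T$ and $|u(s,y)|>Ke^{\lambda s}$. Then $|Z(s,y)|\ge|u(s,y)|/2$ and $|\sigma(u(s,y))|\le2L|u(s,y)|$. Consequently
\begin{equation}\label{excess}
|\sigma(u)-g|\le4L|Z|\qquad\text{on }[0,\tau\wedge T]\times S .
\end{equation}
Set $\varphi(t)=\sup_{s\le t\wedge T,\,x}E(Z^2(s,x);s\le\tau)$. This is finite, and $\varphi(0)=0$. On $\{s\le\tau\}$ we have $Z(s,x)=I((\sigma(u)-g)1_{[0,\tau]})(s,x)$. If $\varphi(t)=0$, the isometry and (\ref{excess}) give
\[
\varphi(t+r)\le16L^2\sup_x\|H_{(r,x)}\|_2^2\ \varphi(t+r).
\]
By (M), $\sup_x\|H_{(r,x)}\|_2\to0$ as $r\to0$. Fixing a small $r$ and iterating, we get $\varphi(T)=0$.

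It follows that, with probability at least $1-\epsilon$, $u$ agrees with $U$ on a given countable dense subset of $[0,T]\times S$. Since $\epsilon$ is arbitrary, $u$ is almost surely uniformly continuous on this subset. Since $u$ is continuous in $L^2(P)$ and $T$ is arbitrary, $u$ has a continuous version.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-spdeM}(ii)]
We use the continuous version of $u$ on $[t_0,t_1]\times S$. Fix $x_0\in S$. By the hypothesis there are constants $c,K>0$ and $T\in(t_0,t_1]$, and a closed ball $B$ of positive radius centered at $x_0$, such that with positive probability
\begin{equation}\label{good}
\max_{y\in S}|u(s,y)|<K\quad\text{and}\quad\min_{y\in B}|\sigma(u(s,y))|>c
\end{equation}
for all $s\in[t_0,T]$. Let $\tau$ be the minimum of $T$ and the first $s\ge t_0$ at which (\ref{good}) fails. Then $P(\tau=T)>0$. Set
\[
g=\sigma(u)1_{(t_0,\tau]},\qquad h=c\,1_{(t_0,T]\times B}.
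\]

By (\ref{fubini}), for $t_0\le s\le t\le T$ and $x\in S$,
\[
I\big(\sigma(u)1_{(t_0,s]}\big)(t,x)=P_{t-s}[u(s,\cdot)](x)-P_{t-t_0}[u(t_0,\cdot)](x)\qquad a.s.
\]
The left-hand side is a continuous martingale in $s$, and the right-hand side is continuous in $(s,t,x)$. We may therefore take $s=t\wedge\tau$. This gives a continuous version of $I(g)$. It vanishes if $\tau=t_0$, and is bounded by $2K$ otherwise. By Corollary \ref{cor-comp}(ii), $I(h)$ has a continuous version on $[0,T]\times S$. Shifting time, we see that $I(1_B)$ has a continuous version on $[0,T-t_0]\times S$. Here $1_B$ is a function of the space variable.

Cover $S$ by finitely many such balls, and partition $S$ into Borel sets $B_i'$, each contained in one of them. By Corollary \ref{cor-comp}(i), $G=\sum_iI(1_{B_i'})$ has a continuous version on $[0,r]\times S$ for some $r>0$. Finally, by (\ref{fubini}), for each integer $j\ge1$ the field
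\begin{equation}\label{extend}
G(jr+t,x)-P_t[G(jr,\cdot)](x),\qquad 0\le t\le r,
\end{equation}
has the law of $G$ on $[0,r]\times S$. By induction, $G$ has a continuous version on $[0,\infty)\times S$.
\end{proof}

\section{Upper bounds for L\'evy motions}\label{sec-upper}

In this section and the next we assume (L). Set
\begin{equation}\label{scales}
q_n=2^n,\qquad r_n=e^{-2^n},\qquad\beta_n=1/r_n,\qquad\epsilon_n=2^{n/2}v(r_n)^{1/2}.
\end{equation}
Since $v$ is increasing, (\ref{test}) holds if and only if $\sum_n\epsilon_n<\infty$.

The argument of Section \ref{sec-M} does not apply here, because $G(t,\cdot)$ is unbounded on $\R$ even when it is continuous. We use local norms. Fix $T>0$, and give $D_a=[0,T]\times[a,a+1]$ normalized Lebesgue measure. For a measurable field $f$ on $[0,T]\times\R$ and $2\le q\le\infty$, set
\[
N_q(f)=\sup_{a\in\R}\Big(E\|f\|^2_{L^q(D_a)}\Big)^{1/2}.
\]
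This is increasing in $q$. For a kernel $K$ write
\[
(K\star f)(t,x)=\int_0^t\!\int_\R K(r,y)f(t-r,x+y)\,dy\,dr .
\]
Let $K_\beta(r,y)=e^{-\beta r}p_r(y)$ and
\[
I_\beta g(t,x)=\int_0^t\!\int_\R K_\beta(t-s,y-x)g(s,y)\,W(ds,dy).
\]
The stochastic Fubini theorem gives the resolvent identity
\begin{equation}\label{resolvent}
I_\lambda g-I_\beta g=(\beta-\lambda)\,K_\beta\star I_\lambda g,
\end{equation}
almost surely at each point. Constants in this section may depend on $T$ and $\psi$, but not on $q$ or $\beta$.

\begin{lemma}\label{lem-Lq}
Let $4\le q<\infty$ and $\beta\ge1$. If $g$ is predictable and $\sup_{t\le T,x}E|g(t,x)|^q<\infty$, then
\[
N_q(I_\beta g)\le5\,\big(q\,v(1/\beta)\big)^{1/2}N_q(g).
\]
\end{lemma}

\begin{proof}
We use two known inequalities. The first is that a continuous martingale with $M_0=0$ satisfies
\begin{equation}\label{bdg}
E|M_t|^q\le(4q)^{q/2}E\langle M\rangle_t^{q/2},\qquad q\ge2;
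\end{equation}
see \cite{CK}. The second is Lenglart's inequality \cite[Proposition IV.4.7]{RY}. Let $A$ and $B$ be continuous adapted increasing processes starting from $0$, with $EA_\tau\le EB_\tau$ for all stopping times $\tau\le T$. Then $EA_T^\theta\le\frac{2-\theta}{1-\theta}EB_T^\theta$ for $0<\theta<1$.

Fix $a$ and set
\[
A_t=\big\|1_{[0,t]}I_\beta g\big\|^q_{L^q(D_a)},\qquad
B_t=(4q)^{q/2}\big\|K_\beta^2\star(g^21_{[0,t]})\big\|^{q/2}_{L^{q/2}(D_a)} .
\]
On $\{t\le\tau\}$ we have $I_\beta g(t,x)=I_\beta(g1_{[0,\tau]})(t,x)$. Applying (\ref{bdg}) to the last integral and integrating over $D_a$ gives $EA_\tau\le EB_\tau$. Lenglart's inequality with $\theta=2/q\le1/2$, followed by Minkowski's inequality, now gives
\[
E\|I_\beta g\|^2_{L^q(D_a)}\le12q\,E\big\|K_\beta^2\star g^2\big\|_{L^{q/2}(D_a)}\le12q\,\|K_\beta\|_2^2\,N_q(g)^2 .
\]
By (\ref{app4}), $\|K_\beta\|_2^2\le2v(1/\beta)$.
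\end{proof}

\begin{lemma}\label{lem-smooth}
Let $4\le q<\infty$ and $\beta\ge1$. If $N_q(f)<\infty$, then $K_\beta\star f$ is almost surely continuous on $[0,T]\times\R$, and
\begin{equation}\label{smooth}
N_\infty(\beta K_\beta\star f)\le C\beta^{2/q}N_q(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the restriction of the L\'evy measure of $\zeta$ to $\{|y|>1\}$, and let $b$ be its mass. Let $\zeta^0$ be $\zeta$ with these jumps removed. The law of $\zeta^0_r$ has a density $p^0_r\le e^{br}p_r$, and
\begin{equation}\label{bigjumps}
p_r=\sum_{i\ge0}e^{-br}\frac{r^i}{i!}\,p_r^0*\Pi^{*i}.
\end{equation}
For $r\le T$ this is at most $p_r^0*\nu$, where $\nu=\sum_iT^i\Pi^{*i}/i!$ is a finite measure.

For $j\in\mathbb Z$ let
\[
\kappa_j(r,y)=\beta e^{-\beta r}p^0_r(y)1_{\{r\le T,\ j\le y<j+1\}} .
\]
The fourth moments of $\zeta^0_r$ are bounded for $r\le T$, so $\|\kappa_j\|_1\le1\wedge C(1+|j|)^{-4}$. Also $\|\kappa_j\|_2\le C\beta$. With $1/q+1/q'=1$, interpolation gives
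\[
\|\kappa_j\|_{q'}\le\|\kappa_j\|_1^{1-2/q}\|\kappa_j\|_2^{2/q}\le C\beta^{2/q}(1+|j|)^{-2}.
\]
By H\"older's inequality, at every point of $D_a$,
\begin{equation}\label{dominate}
\beta K_\beta\star|f|\le C\beta^{2/q}\sum_{j\in\mathbb Z}\int\frac{\|f\|_{L^q(D_{a+w+j})}+\|f\|_{L^q(D_{a+w+j+1})}}{(1+|j|)^2}\,\nu(dw).
\end{equation}
Taking $L^2(P)$ norms gives (\ref{smooth}).

By (\ref{bigjumps}), $\beta K_\beta\star f$ is a sum over $i$ and $j$, and an integral with respect to $\Pi^{*i}$, of convolutions of a compactly supported $L^{q'}$ function with a function that is locally in $L^q$. Each such convolution is continuous. The bounds used in (\ref{dominate}) dominate these terms uniformly on $D_a$, and the right-hand side of (\ref{dominate}) is almost surely finite. Continuity follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-spdeL}(i)]
Let $\lambda=\beta_l$, where $l\ge2$ is chosen below. Set
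\[
f(t,x)=e^{-\lambda t}u(t,x),\qquad g(t,x)=e^{-\lambda t}\sigma(u(t,x)).
\]
Then $|g|\le L(1+|f|)$ and $f=e^{-\lambda t}P_tu_0+I_\lambda g$. By Lemma \ref{lem-moments}, $f$ and $g$ have bounded moments of all orders on $[0,T]\times\R$. In particular $N_q(f)<\infty$ for $q<\infty$.

By (\ref{resolvent}), for $n>l$,
\begin{equation}\label{telescope}
I_\lambda g=\sum_{j=l}^{n-1}Y_j+I_{\beta_n}g,\qquad Y_j=(\beta_{j+1}-\beta_j)\,K_{\beta_{j+1}}\star I_{\beta_j}g .
\end{equation}
Note that $\beta_{j+1}^{2/q_j}=e^4$. Lemmas \ref{lem-Lq} and \ref{lem-smooth}, with $q=q_j$, show that $Y_j$ is continuous and that
\begin{equation}\label{Yj}
N_\infty(Y_j)\le C\epsilon_jN_{q_j}(g).
\end{equation}
Lemma \ref{lem-Lq} also gives $N_{q_n}(I_{\beta_n}g)\le5\epsilon_nN_{q_n}(g)$. Therefore
\[
N_{q_n}(f)\le\|u_0\|_\infty+CL\Big(\sum_{j\ge l}\epsilon_j\Big)\big(1+N_{q_n}(f)\big),
\]
where $C$ depends on neither $l$ nor $n$. By (\ref{test}) we can choose $l$ so that $CL\sum_{j\ge l}\epsilon_j\le1/2$. Then $N_{q_n}(f)\le2\|u_0\|_\infty+1$ for all $n$, and so $\sup_nN_{q_n}(g)<\infty$.

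By (\ref{Yj}), $\sum_jN_\infty(Y_j)<\infty$. Hence $\sum_jY_j$ converges locally uniformly, almost surely, to a continuous field. At each point $I_{\beta_n}g\to0$ in $L^2(P)$. By (\ref{telescope}), $\sum_jY_j$ is a version of $I_\lambda g$. Since $P_tu_0(x)$ is continuous and $T$ is arbitrary, $u$ has a continuous version.
\end{proof}

\section{Lower bounds for L\'evy motions}\label{sec-lower}

We now assume that $\sum_n\epsilon_n=\infty$. Fix $t>0$ and a bounded open interval $J$. The divergence of the series is used only in the next lemma.

\begin{lemma}\label{lem-weight}
Let $\eta\ne0$ and $n\ge1$. There is a bounded nonincreasing function $\ell\ge0$ on $(0,\infty)$, vanishing on $(r_n,\infty)$, such that
\begin{equation}\label{weight}
\int_0^{r_n}\ell(s)k(s)\,ds=|\eta|,\qquad
\Theta(s):=\int_s^{r_n}\ell^2(s')k(s')\,ds'\le\frac14\log\frac1s
\end{equation}
for all $0<s\le r_n$.
\end{lemma}

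\begin{proof}
Choose $n'$ so large that $c:=|\eta|/\sum_{j=n}^{n'}\epsilon_j\le1/7$, and set
\[
\ell=c\sum_{j=n}^{n'}2^{j/2}v(r_j)^{-1/2}1_{(0,r_j]} .
\]
The equality in (\ref{weight}) is immediate. Since $r_j\ge s$ if and only if $2^j\le\log1/s$, the triangle inequality in $L^2(k(s')\,ds')$ gives
\[
\Theta(s)^{1/2}\le c\sum_{j:\,r_j\ge s}2^{j/2}\le c\,(2+\sqrt2)(\log1/s)^{1/2}\le\tfrac12(\log1/s)^{1/2}.\qedhere
\]
\end{proof}

Take $n$ so large that $r=r_n<t$. For $x\in\R$ define
\begin{equation}\label{shift}
h_x(s,y)=\operatorname{sgn}(\eta)\,\ell(t-s)H_{(t,x)}(s,y),\qquad
\EE_x=\exp\Big(\int h_x\,dW-\frac12\|h_x\|_2^2\Big),
\end{equation}
where $h_x(s,y)=0$ for $s\ge t$, and
\[
a_x=E\big(u(t,x)\mid\FF_{t-r}\big).
\]
We suppress the dependence of these objects on $n$, and we use versions that are jointly measurable in $(x,\omega)$. The function $h_x$ is supported in $[t-r,t]\times\R$. Hence $\{\EE_x,x\in\R\}$ is independent of $\FF_{t-r}$, and $Q_x=\EE_xP$ is a probability measure that agrees with $P$ on $\FF_{t-r}$.

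We first show that the shift disappears when it is averaged over $x$. We write $|A|$ for Lebesgue measure.

\begin{lemma}\label{lem-chaos}
Let $A\subset J$ be a random set whose indicator is $\FF_{t-r}\otimes\mathcal B(\R)$-measurable. Then
\[
E\Big(\int_A\EE_x\,dx-|A|\Big)^2\le C|J|\,r^{1/8},
\]
where $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
Let $\bar p_s(x)=\int p_s(y)p_s(y+x)\,dy$. This is a probability density that is bounded by $k(s)$. The covariance of $\EE_x$ and $\EE_{x'}$ is $e^{\Gamma(x-x')}-1\ge0$, where $\Gamma(x)=\int_0^r\ell^2(s)\bar p_s(x)\,ds$. Conditioning on $\FF_{t-r}$, we see that it suffices to show that $\int(e^{\Gamma(x)}-1)\,dx\le Cr^{1/8}$. We have
\begin{align*}
e^{\Gamma(x)}-1&=\int_0^r\ell^2(s)\bar p_s(x)\exp\Big(\int_s^r\ell^2(s')\bar p_{s'}(x)\,ds'\Big)\,ds\\
&\le\int_0^r\ell^2(s)\bar p_s(x)e^{\Theta(s)}\,ds .
\end{align*}
By (\ref{app2}) and (\ref{weight}), $k(s)\ge cs^{-1/2}\ge c\,r^{-1/8}e^{3\Theta(s)/2}$ for $s\le r$. Therefore
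\[
\int(e^{\Gamma(x)}-1)\,dx\le\int_0^r\ell^2e^{\Theta}\,ds\le\frac{r^{1/8}}c\int_0^r\ell^2k\,e^{-\Theta/2}\,ds\le\frac{2r^{1/8}}c ,
\]
because $\ell^2k=-\Theta'$.
\end{proof}

Next we find the effect of the shift on $u(t,x)$. Let $K\ge1$, suppose that
\begin{equation}\label{delta}
\delta:=2L(K+2)|\eta|\le1/4,
\end{equation}
and set
\[
\gamma_K(\eta)=\sup\big\{|\sigma(b)-\sigma(a)|:\ |a|\le K,\ |b-a|\le2\delta\big\}.
\]
For fixed $K$, $\gamma_K(\eta)\to0$ as $\eta\to0$.

\begin{lemma}\label{lem-effect}
Fix $K$ and $\eta$ satisfying {\rm(\ref{delta})}. For every $\epsilon>0$,
\[
\lim_{n\to\infty}\sup_{x\in J}Q_x\Big(|a_x|\le K,\ \big|u(t,x)-a_x-\eta\sigma(a_x)\big|>|\eta|\gamma_K(\eta)+\epsilon\Big)=0 .
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(Q_x)$, $z=(s,y)$ ranges over $[t-r,t]\times\R$, and constants do not depend on $n$, $x$ or $z$. Integrals without a differential are with respect to Lebesgue measure on $[t-r,t]\times\R$.

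By Girsanov's theorem, $\widetilde W=W-h_x\,ds\,dy$ is an $(\FF_s)$-white noise under $Q_x$. Thus
\begin{equation}\label{decomp}
u(z)=a(z)+M(z)+\Delta(z),
\end{equation}
where $a(z)$ is the $P$-conditional expectation of $u(z)$ given $\FF_{t-r}$, and
\[
M(z)=\int1_{(t-r,t]}H_z\,\sigma(u)\,d\widetilde W,\qquad\Delta(z)=\int H_zh_x\,\sigma(u).
\]
Note that $a(t,x)=a_x$.

We need two bounds on the kernel $H_z|h_x|$. For each time $s'$, $H_z(s',\cdot)$ has integral at most $1$. Therefore, by (\ref{app1}) and the monotonicity of $\ell$,
\begin{equation}\label{kato}
\int H_z|h_x|\le\int_0^\infty\ell(s)k(s/2)\,ds=2\int_0^\infty\ell(2s)k(s)\,ds\le2|\eta| .
\end{equation}
Similarly, by (\ref{app3}) and the monotonicity of $k$, for each $\rho>0$,
\begin{equation}\label{far}
\int_{\{|y'-x|>\rho\}}(H_z|h_x|)(s',y')\,ds'\,dy'\le C_\rho\int_0^r\ell(s)\,ds\le\frac{C_\rho|\eta|}{k(r)} .
\end{equation}
By (\ref{app2}), this tends to zero as $n\to\infty$.

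Let $b_0=\sup_{s\le t,y}(Eu^2(s,y))^{1/2}$ and $b=\sup_z\|u(z)\|$. By the Cauchy--Schwarz inequality and Lemma \ref{lem-moments}, $b<\infty$. Since $Q_x=P$ on $\FF_{t-r}$, we have $\|a(z)\|\le b_0$. By (\ref{decomp}) and (\ref{kato}),
\[
b\le b_0+\big(v(r)^{1/2}+2|\eta|\big)L(1+b).
\]
Since $2L|\eta|\le1/12$, we get $b\le2b_0+1$ for all large $n$. Consequently
\begin{equation}\label{Msmall}
\|M(z)\|\le Cv(r)^{1/2}.
\end{equation}

We now show that, near $(t,x)$, the solution seldom differs from $a_x$ by much more than $\delta$. Set
\[
w(z)=\big(|u(z)-a_x|-\delta\big)^+1_{\{|a_x|\le K\}},
\]
so that $\|w(z)\|\le C$. On $\{|a_x|\le K\}$,
\begin{equation}\label{sigw}
|\sigma(u(z))|\le L(K+2)+Lw(z).
\end{equation}
By (\ref{kato}) and the definition of $\delta$, it follows that $|\Delta(z)|\le\delta+L\int H_z|h_x|w$ on this event. Using (\ref{decomp}) we obtain
\begin{equation}\label{wineq}
w(z)\le|a(z)-a_x|+|M(z)|+L\int H_z|h_x|\,w .
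\end{equation}
Let $w_\rho$ be the supremum of $\|w(s,y)\|$ over $t-r\le s\le t$ and $|y-x|\le\rho$. Let $\chi(\rho,r)$ be the supremum of the $L^2(P)$ norm of $u(s,y)-u(t,x)$ over the same $(s,y)$ and over $x\in J$. For these $z$ we have $\|a(z)-a_x\|\le\chi(\rho,r)$. By (\ref{kato})--(\ref{Msmall}) and (\ref{wineq}),
\[
w_\rho\le\chi(\rho,r)+Cv(r)^{1/2}+\tfrac12w_\rho+C_\rho/k(r).
\]
Since $u$ is uniformly continuous in $L^2(P)$ on compact sets, $\chi(\rho,r)\to0$ as $\rho,r\to0$. Hence $\limsup_n\sup_{x\in J}w_\rho\to0$ as $\rho\to0$. Using (\ref{kato}) and (\ref{far}) once more, we get
\begin{equation}\label{wsmall}
\lim_{n\to\infty}\sup_{x\in J}\Big\|\int H_{(t,x)}|h_x|\,w\Big\|=0 .
\end{equation}

On $\{|a_x|\le K\}$ we have
\[
|\sigma(u(z))-\sigma(a_x)|\le\gamma_K(\eta)+Cw(z).
\]
Indeed, either $|u(z)-a_x|\le2\delta$, or else $w(z)>\delta$ and (\ref{sigw}) applies. The function $H_{(t,x)}h_x$ has constant sign, and its integral is $\eta$ by (\ref{weight}). Taking $z=(t,x)$ in (\ref{decomp}), we find that on $\{|a_x|\le K\}$,
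\[
\big|u(t,x)-a_x-\eta\sigma(a_x)\big|\le|\eta|\gamma_K(\eta)+|M(t,x)|+C\int H_{(t,x)}|h_x|\,w .
\]
The lemma follows from (\ref{Msmall}), (\ref{wsmall}) and Chebyshev's inequality.
\end{proof}

Let $\RR_J$ denote the essential range of $u(t,\cdot)$ on $J$.

\begin{lemma}\label{lem-step}
Let $K$ and $\eta$ satisfy {\rm(\ref{delta})}, let $\epsilon>0$, and let $\Lambda\subset[-K,K]$ be an open interval. Let $\Lambda'$ be the set of points at distance at most $|\eta|\gamma_K(\eta)+\epsilon$ from $\{a+\eta\sigma(a):a\in\Lambda\}$. Almost surely, if $\RR_J$ meets $\Lambda$ then it meets $\Lambda'$.
\end{lemma}

\begin{proof}
Let $A_n=\{x\in J:a_x\in\Lambda\}$. By Lemma \ref{lem-chaos}, $\int_{A_n}\EE_x\,dx-|A_n|\to0$ in $L^2(P)$. By Lemma \ref{lem-effect},
\[
E\int_{A_n}\EE_x1_{\{u(t,x)\notin\Lambda'\}}\,dx=\int_JQ_x\big(a_x\in\Lambda,\ u(t,x)\notin\Lambda'\big)\,dx\to0 .
\]
Also $E(u(t,x)-a_x)^2\le Cv(r_n)\to0$. Pass to a subsequence along which the first two limits hold almost surely and, almost surely, $a_x\to u(t,x)$ for almost every $x\in J$. Since $\Lambda$ is open, Fatou's lemma gives, along this subsequence,
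\[
\liminf\int_J\EE_x1_{\{u(t,x)\in\Lambda'\}}\,dx\ge\liminf|A_n|\ge\big|\{x\in J:u(t,x)\in\Lambda\}\big| .
\]
If $\RR_J$ meets $\Lambda$, the right-hand side is positive. Then $\{x\in J:u(t,x)\in\Lambda'\}$ has positive measure. Since $u(t,x)\in\RR_J$ for almost every $x\in J$, $\RR_J$ meets $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-spdeL}(ii)]
We work on the event of probability one on which the conclusion of Lemma \ref{lem-step} holds for all admissible rational $K$, $\eta$ and $\epsilon$, and all $J$ and $\Lambda$ with rational endpoints.

Let $O$ be a component of $\{\sigma\ne0\}$. Suppose that for some such $J$ the set $\RR_J$ meets $O$ but does not contain it. Since $\RR_J$ is closed, there are distinct points $a\in\RR_J\cap O$ and $b\in O$ such that no point of $\RR_J$ lies strictly between them. Fix a rational $K>|a|+1$. Choose a rational $\eta$ such that $\eta\sigma(a)$ has the sign of $b-a$, and so small that (\ref{delta}) holds and
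\[
2|\eta\sigma(a)|<|b-a|,\qquad\gamma_K(\eta)<|\sigma(a)|/4 .
\]
Take a rational $\epsilon<|\eta\sigma(a)|/4$. If $\Lambda$ is a sufficiently short interval containing $a$, then $\Lambda'$ lies strictly between $a$ and $a+2\eta\sigma(a)$. Thus $\RR_J$ meets $\Lambda$ and does not meet $\Lambda'$. This is a contradiction.

Finally, let $U$ be any open set, and suppose that the essential range of $u(t,\cdot)$ on $U$ meets $O$. Then $\{x\in U:u(t,x)\in O\}$ has positive measure. Hence $\RR_J$ meets $O$ for some interval $J\subset U$ with rational endpoints. It follows that $O\subset\RR_J$, and $\RR_J$ is contained in the essential range on $U$.
\end{proof}

\section{Proofs of Theorems \ref{th-general} and \ref{th-levy}}\label{sec-super}

The next lemma is the representation of Konno and Shiga \cite{KoS}. We include the argument to show that it does not require continuity of the density.

\begin{lemma}\label{lem-KS}
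Assume {\rm(M)} or {\rm(L)}, and let $X_0=u_0m$, where $u_0\ge0$ is bounded, continuous and integrable. On an extension of the probability space there is a solution $u$ of {\rm(\ref{spde})}, with $\sigma(a)=(a^+)^{1/2}$, such that $X_t=u(t,\cdot)m$ almost surely for each $t$.
\end{lemma}

\begin{proof}
By \cite[Section II.5]{Pe} there is a continuous orthogonal martingale measure $M$, with intensity $ds\,X_s(dy)$, such that for bounded measurable $f$,
\begin{equation}\label{green}
X_t(f)=X_0(\hat P_tf)+\int_0^t\!\int\hat P_{t-s}f(y)\,M(ds,dy).
\end{equation}
In particular $EX_s=(P_su_0)m\le\|u_0\|_\infty m$. Therefore
\[
u(t,x)=P_tu_0(x)+\int H_{(t,x)}\,dM
\]
is well defined and continuous in $L^2(P)$, and its second moments are bounded on bounded time intervals. Take a predictable version. By (\ref{green}) and the stochastic Fubini theorem, $\int f(x)u(t,x)\,m(dx)=X_t(f)$ almost surely for each continuous $f$ with compact support. Hence $X_t=u(t,\cdot)m$ almost surely, and $M$ has intensity $u^+\,ds\,dm$.

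Let $W'$ be an independent white noise, and set
\[
dW=1_{\{u>0\}}u^{-1/2}\,dM+1_{\{u\le0\}}\,dW' .
\]
This is a continuous orthogonal martingale measure with intensity $ds\,dm$. By L\'evy's theorem it is a white noise, and $dM=\sigma(u)\,dW$.
\end{proof}

If $u$ has a continuous version $\tilde u$, then almost surely $X_t=\tilde u(t,\cdot)m$ for all rational $t$, and hence for all $t$, since $X$ is weakly continuous. Conversely, suppose that $X$ has a continuous density $\tilde u$ on $[t_0,t_1]\times S$. For each $t$ in this interval, $\tilde u(t,x)=u(t,x)$ almost surely for $m$-almost every $x$. Both fields are continuous in probability and $m$ has full support, so $\tilde u$ is a version of $u$.

\begin{proof}[Proof of Theorem \ref{th-general}]
By these remarks and Theorem \ref{th-spdeM}(i), (iii) implies (i). Clearly (i) implies (ii). Since $Eu(t_0,x)=P_{t_0}u_0(x)>0$, we have $P(\sigma(u(t_0,x))\ne0)>0$ for all $x$. Thus (ii) implies (iii), by Theorem \ref{th-spdeM}(ii).

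By the theorem of Fernique and Talagrand (\cite{Ta}; see also \cite[Chapters 11 and 12]{LT}), a centered Gaussian process on a compact metric space that is continuous in $L^2(P)$ has a continuous version if and only if there is a probability measure satisfying (\ref{mm}) for its canonical pseudo-metric. Hence (iv) is equivalent to the continuity of $G$ on $[0,1]\times S$. By (\ref{extend}), this is equivalent to (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-levy}]
Let $X'$ be the superprocess started from $X_0'(dx)=e^{-|x|}\,dx$. For $X'$ both assertions follow from Lemma \ref{lem-KS} and Theorem \ref{th-spdeL}. In (ii), note that $\{\sigma\ne0\}=(0,\infty)$, and that the essential range on $U$ is a closed subset of $[0,\infty)$ which meets $(0,\infty)$ when $X'_t(U)>0$.

For general $X_0$ we use a theorem of Evans and Perkins (\cite{EP}; see also \cite[Section III.2]{Pe}). It states that if $X_0\hat P_s\ll X_0'\hat P_t$ for all $0<s\le t$, then for each $t>0$ the law of $\{X_{t+r},r\ge0\}$ is absolutely continuous with respect to that of $\{X'_{t+r},r\ge0\}$. The hypothesis holds here, because $X_0\hat P_s$ has a density and $X_0'\hat P_t$ has a strictly positive density. This gives (ii). Letting $t\downarrow0$ along a sequence gives (i).
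\end{proof}

\begin{proof}[Proof of the assertions in Example \ref{ex-star}]
The form (\ref{form}) is at least $n(f(n)-f(\infty))^2$ for each $n$. Hence its domain, with the form plus the squared $L^2(m)$ norm as the squared norm, is a reproducing kernel Hilbert space that is continuously and densely embedded in $C(S)$. It follows that the semigroup is Feller. The reproducing kernel is the $1$-potential density $R(x,y)$, and
\begin{equation}\label{star}
R(n,n)+R(\infty,\infty)-2R(n,\infty)\le1/n .
\end{equation}
The left-hand side of (\ref{star}) equals $2\int_0^\infty e^{-2s}\|p_s(n,\cdot)-p_s(\infty,\cdot)\|_2^2\,ds$. Together with the continuity of time translations in $L^2$, this gives (M). By (\ref{star}) and the Borel--Cantelli lemma, the centered Gaussian process with covariance $R$ is continuous on $S$. By \cite{MR}, this is equivalent to the joint continuity of the local times of the motion.

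The motion leaves $n$ at rate $\lambda_n=ne^{n^2}$, and jumps to $\infty$. Decomposing $p_t(n,\cdot)$ at this jump gives
\[
G(t,n)-\int_0^t\lambda_ne^{-\lambda_nr}G(t-r,\infty)\,dr=e^{n^2/2}\int_0^te^{-\lambda_n(t-s)}\,dB_n(s)=:Y_n(t),
\]
where $B_n$ is a standard Brownian motion. If $G$ were continuous, $\sup_n\sup_{t\le1}|Y_n(t)|$ would be almost surely finite. However, the variables
\[
Y_n(j/\lambda_n)-e^{-1}Y_n((j-1)/\lambda_n),\qquad1\le j\le\lambda_n,
\]
are independent, centered and normal, with variance $(1-e^{-2})/(2n)$. Since $(\log\lambda_n)/n\to\infty$, their maximum tends to infinity in probability. Thus $G$ has no continuous version, and Theorem \ref{th-general} applies.
\end{proof}

\section{Appendix}\label{sec-app}

In this section we assume (L).

\begin{lemma}
The function $k$ is decreasing. There are constants $c>0$ and $C_\rho<\infty$ such that for $0<s\le1$, $\rho>0$ and $\beta>0$,
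\begin{align}
\|p_s\|_\infty&\le k(s/2),\label{app1}\\
k(s)&\ge cs^{-1/2},\label{app2}\\
\sup_{|y|>\rho}p_s(y)&\le C_\rho,\label{app3}\\
\int_0^\infty e^{-2\beta r}k(r)\,dr&\le2v(1/\beta).\label{app4}
\end{align}
\end{lemma}

\begin{proof}
Monotonicity is clear from (\ref{kv}), and (\ref{app1}) follows by Fourier inversion. The bound $\Re\psi(\theta)\le C(1+\theta^2)$ gives (\ref{app2}).

Separating the jumps larger than $1$ and using Chebyshev's inequality for the rest of the process, we see that $P(|\zeta_s|>\rho)\le C_\rho s$. Since $p_s=p_{s/2}*p_{s/2}$, for $|y|>\rho$,
\[
p_s(y)\le2\|p_{s/2}\|_\infty P(|\zeta_{s/2}|>\rho/2)\le C_\rho\,s\,k(s/4)\le4C_\rho\,v(1).
\]
This proves (\ref{app3}). For (\ref{app4}), split $(0,\infty)$ into intervals of length $1/\beta$. By the monotonicity of $k$, the integral is at most $v(1/\beta)\sum_{j\ge0}e^{-2j}$.
\end{proof}

\begin{lemma}\label{lem-moments}
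Every solution of {\rm(\ref{spde})} satisfies $\sup_{t\le T,x}E|u(t,x)|^q<\infty$ for all $T<\infty$ and $2\le q<\infty$.
\end{lemma}

\begin{proof}
The fields $b_0=\sigma(u)/(1+|u|)$ and $b_1=b_0\operatorname{sgn}(u)$ are predictable and bounded by $L$, and $\sigma(u)=b_0+b_1u$. Regard $b_0$ and $b_1$ as given. Then $u$ is a fixed point of the affine map
\[
f\mapsto P_tu_0+I(b_0+b_1f).
\]
As in \cite{FK}, give the predictable fields on $[0,T]\times\R$ the norm
\[
\sup_{t\le T,x}e^{-\beta t}\big(E|f(t,x)|^q\big)^{1/q}.
\]
By (\ref{bdg}), Minkowski's inequality and (\ref{app4}), the map has Lipschitz constant at most $L(8q\,v(1/\beta))^{1/2}$ in this norm. This is less than $1$ for large $\beta$. Picard iteration therefore gives a fixed point with bounded $q$th moments. The same estimate with $q=2$ shows that, up to versions, there is only one fixed point with bounded second moments. Hence this fixed point is a version of $u$.
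\end{proof}

\end{document}
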